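\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The Ulam--Kaplansky problem for contractions]
{The Ulam--Kaplansky problem for contractions with finite defects}
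\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two contractions with finite defect indices are similar exactly when their unitary asymptotes are equivalent and they are similar modulo each point of the unit disc, with uniform bounds.
This solves Kaplansky's three test problems up to similarity for these operators: the first two have affirmative answers, and the only obstruction to the third is a unitary summand of infinite multiplicity.
In the second problem, finite rank of the defects cannot be replaced by any rate of decay of their singular values.
The proofs rest on an extension of Treil's theorem: every module-finite algebra over $H^\infty$ has stable rank one, and equivalence of its idempotents can be tested fibre by fibre.
\end{abstract}

\maketitle

\section{Introduction}

Ulam's Problem~77 in \emph{The Scottish Book} \cite{Mauldin} and Kaplansky's test problems \cite{Kaplansky} concern the extent to which an object can be recovered from direct sums in which it occurs.
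Kaplansky's point was that a useful classification theorem should settle such questions.
For similarity of Hilbert space operators, denoted by $\sim$, they read as follows.
\begin{enumerate}
\item[(I)] If $A\sim B\oplus C$ and $B\sim A\oplus D$, is $A\sim B$?
\item[(II)] If $A\oplus A\sim B\oplus B$, is $A\sim B$?
\item[(III)] For which $C$ does $A\oplus C\sim B\oplus C$ imply $A\sim B$?
\end{enumerate}
Question (II) is the \emph{Ulam--Kaplansky problem}.

Kadison and Singer \cite{KS} answered the analogous questions for unitary equivalence, and Bercovici \cite{Bercovici} studied them for quasisimilarity.
Davidson and Herrero \cite[p.~53]{DH} drew attention to the case of similarity.
Recently, Jiang, Ma, Shi, and Zhang \cite{JMSZ} and Aouichaoui \cite{Aoui} showed that (II) fails for compact operators, because of a topological obstruction of dimension two.
The answer is affirmative for isometries \cite[Theorem~4.17]{MRTZ} and for operators whose commutant has a radical of finite codimension \cite{JMSZ}.
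The authors of \cite{JMSZ} ask which conditions on an operator ensure an affirmative answer.

In this paper, we answer (I)--(III) for contractions $T$ with \emph{finite defects}, that is, those for which $I-T^*T$ and $I-TT^*$ have finite rank.
These are the operators with matrix-valued characteristic functions in the Sz.-Nagy--Foias theory \cite{SNF}.
They include all contractive finite rank perturbations of unitary operators, all operators of class $C_0(N)$, and the Cayley transforms of dissipative operators with imaginary part of finite rank.
For such a contraction, criteria are known for similarity to a unitary operator \cite[Chapter~IX]{SNF} and, when the spectrum does not fill the disc, to a normal operator \cite{BN}.
We first give a criterion for an arbitrary pair.

For $\lambda$ in the unit disc $\mathbb D$, let $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$.
We call contractions $A$ and $B$ \emph{uniformly locally similar} if there is a constant $c$ such that, for every $\lambda\in\mathbb D$, there are operators $X,Y$, $Z_A\in\{A\}'$, and $Z_B\in\{B\}'$ of norm at most $c$ with
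\begin{equation}\label{equ local}
\begin{aligned}
XA&=BX,&\qquad YX&=I+b_\lambda(A)Z_A,\\
YB&=AY,&\qquad XY&=I+b_\lambda(B)Z_B.
\end{aligned}
\end{equation}
The choices at different points $\lambda$ need not be related in any way.
We write $R_T$ for the unitary asymptote of $T$, whose definition is recalled in Section~\ref{sec similarity}.

\begin{customthm}{\ref{thm similarity}}
Two contractions $A$ and $B$ with finite defects are similar if and only if they are uniformly locally similar and $R_A$ is unitarily equivalent to $R_B$.
\end{customthm}

For example, if $\sup_\lambda\|b_\lambda(A)^{-1}\|<\infty$, one may take $B=R_A$, $X=0$, and $Y=0$.
This recovers, for finite defects, the classical test for similarity to a unitary operator.
An algebraic form of the criterion settles the test problems.
Here $A^{(n)}$ denotes the direct sum of $n$ copies of $A$.

\begin{customthm}{\ref{thm tests}}
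Let $A$ be a contraction with finite defects, and let $B,C,D$ denote arbitrary bounded operators.
\begin{enumerate}
\item If $A\sim B\oplus C$ and $B\sim A\oplus D$, then $A\sim B$.
\item If $A^{(n)}\sim B^{(n)}$ for some integer $n\geqslant1$, then $A\sim B$.
\item The implication $B\oplus A\sim C\oplus A\Rightarrow B\sim C$ holds for all $B,C$ if and only if $A$ has no nonzero unitary direct summand of the form $V^{(\infty)}$.
\end{enumerate}
\end{customthm}

The finite rank hypothesis in $(2)$ is sharp (Proposition~\ref{prop sharp}).
There is also a consequence for matrices.
In \cite{JMSZ,Aoui}, the best condition number of a similarity between two matrices is bounded in terms of that for their doubles and the matrix size, and the dependence on the size is shown to be necessary.
By Corollary~\ref{cor matrices}, for a contraction $A$ the size can be replaced by $\rank(I-A^*A)$.

These results come from a theorem about $H^\infty=H^\infty(\mathbb D)$.
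Let $\M$ be its maximal ideal space, and let $\mathfrak m_\xi$ be the maximal ideal corresponding to $\xi\in\M$.

\begin{customthm}{\ref{thm algebra}}
Let $\cE$ be an $H^\infty$-algebra, not necessarily commutative, that is finitely generated as a module.
\begin{enumerate}
\item Two idempotents of $\cE$ are equivalent if and only if they are equivalent in $\cE/\mathfrak m_\xi\cE$ for every $\xi\in\M$.
\item $\cE$ has Bass stable rank one.
\end{enumerate}
\end{customthm}

For $\cE=H^\infty$, part $(2)$ is Treil's theorem \cite{Treil}.
Brudnyi \cite{Brudnyi-sr} extended that theorem to unbranched coverings of bordered Riemann surfaces, whereas Theorem~\ref{thm algebra} allows arbitrary branching over the disc (Corollary~\ref{cor sheets}).
Part $(1)$ is a bounded counterpart of Guralnick's local--global theory for holomorphic matrices on open Riemann surfaces \cite{Guralnick}.
The main step is to show that the second \v Cech cohomology of every finite branched cover of $\M$ defined by monic polynomials over $H^\infty$ vanishes.
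For $\M$ itself, this is due to Su\'arez \cite{Suarez94}, whose results on the topology of $\M$ we use.
The idea of removing an obstruction along slits that run to the boundary goes back to \cite{Treil}.

The paper is arranged in the order of the proof.
Section~\ref{sec pre} collects known results.
Section~\ref{sec cover} proves the vanishing theorem, and Section~\ref{sec algebra} deduces Theorem~\ref{thm algebra} from it.
Section~\ref{sec similarity} passes to contractions by commutant lifting, and Section~\ref{sec tests} treats the test problems.

\section{Preliminaries}\label{sec pre}

Hilbert spaces are complex and separable, and rings are unital.
An \emph{$H^\infty$-algebra} is a ring with a unital homomorphism from $H^\infty$ into its centre.
It is \emph{finite} if it is finitely generated as a module, and \emph{integral} if each element is a root of a monic polynomial over $H^\infty$.
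Finite algebras are integral by the Cayley--Hamilton theorem.
The \emph{fibres} $\cE(\xi)=\cE/\mathfrak m_\xi\cE$ of a finite algebra are finite-dimensional complex algebras.

For idempotents $e,f$ in a ring $\Lambda$, we write $e\precsim f$ if $WY=e$ for some $Y\in f\Lambda e$ and $W\in e\Lambda f$.
If one can also arrange that $YW=f$, then $e$ and $f$ are \emph{equivalent}, written $e\approx f$.
For projections in a von Neumann algebra, these are the Murray--von Neumann relations, by polar decomposition.
For idempotent matrices over a finite-dimensional algebra, they amount to comparing ranks in each simple summand of the quotient by the radical.

A ring $\Lambda$ has \emph{(Bass) stable rank one} if $a+b\Lambda$ contains an invertible element whenever $a\Lambda+b\Lambda=\Lambda$.
This property passes to quotients.
It holds in every Banach algebra whose invertible elements are dense, in particular in finite-dimensional algebras and finite von Neumann algebras.
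For a commutative ring $S$, the group of isomorphism classes of finitely generated projective modules of rank one is denoted by $\Pic(S)$.

We use the following results, identifying $\mathbb D$ with the upper half-plane when convenient.
Uniform continuity always refers to the hyperbolic metric.
\begin{enumerate}
\item[(P1)] By the corona theorem, $\mathbb D$ is dense in $\M$.
The set $\M_a$ of points lying in the closure of an interpolating sequence is open \cite{Hoffman}.
Its complement is totally disconnected \cite{Suarez96}, and $\M$ has covering dimension two \cite{Suarez94}.
See also \cite{Brudnyi-top}.

\item[(P2)] (Bishop \cite{Bishop}.)
A bounded function on $\mathbb D$ extends continuously to $\M$ if and only if it is uniformly continuous and, for every $\varepsilon>0$, it is within $\varepsilon$ of a constant on each complementary component of some system of curves whose arc length is a Carleson measure.

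\item[(P3)] (\cite[Chapter~VIII, Theorem~3.2]{Garnett}.)
For $\delta,\eta\in(0,1)$, there is $\alpha>0$ with the following property.
If $g$ is holomorphic in the upper half-plane, $|g|\leqslant1$, and $|g(x_0+iy_0)|\geqslant\delta$, then the set of $t$ with $|t-x_0|\leqslant y_0/2$ and $\inf_{0<y\leqslant y_0}|g(t+iy)|<\alpha$ has measure less than $\eta y_0$.

\item[(P4)] (See \cite{Taylor}.)
If $S$ is a commutative Banach algebra with maximal ideal space $F$, then $\Pic(S)\cong H^2(F,\mathbb Z)$.
\end{enumerate}

In particular, a bounded uniformly continuous function supported within a bounded hyperbolic distance of an interpolating sequence extends continuously to $\M$.
Indeed, the side lengths of the Whitney squares meeting its support satisfy the Carleson condition, so a fine grid in each of these squares provides the curves in (P2).
Bounded uniformly continuous functions extend from subsets of a metric space and can then be cut off.
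Hence, if $K\subset\mathbb D$ lies within a bounded distance of an interpolating sequence, its closure in $\M$ satisfies
\begin{equation}\label{equ BUC}
C(\overline K)|_K=\{\text{bounded uniformly continuous functions on }K\}.
\end{equation}

For a locally compact Hausdorff space $Z$, let $H^q_c(Z)$ be its sheaf cohomology with integer coefficients and compact supports \cite[Chapter~II]{Bredon}.
For compact $Z$, this is \v Cech cohomology.
Proper maps induce pullbacks, open inclusions induce extension maps, and the two operations commute.
For closed $F\subset Z$, there is an exact sequence
\begin{equation}\label{equ exact}
H^2_c(Z\setminus F)\to H^2_c(Z)\to H^2_c(F)\to H^3_c(Z\setminus F).
\end{equation}
We record three standard consequences of $\dim\M=2$.

\begin{lemma}\label{lem top}
Let $Z$ be a locally compact Hausdorff space that is locally homeomorphic to a locally closed subset of $\M$, and let $F\subset Z$ be closed.
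\begin{enumerate}
\item The map $H^2_c(Z)\to H^2_c(F)$ is onto.
\item If $F$ is totally disconnected, then $H^2_c(Z\setminus F)\to H^2_c(Z)$ is onto.
\item For every open cover $\{V_i\}$ of $Z$, the images of the groups $H^2_c(V_i)$ generate $H^2_c(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohomological dimension is local, does not increase on passing to locally closed subsets, and is at most two for $\M$ \cite[Section~II.16]{Bredon}.
Thus, $H^3_c$ vanishes on every open subset of $Z$.
Also, $H^2_c(F)=0$ if $F$ is totally disconnected.
Now \eqref{equ exact} gives $(1)$ and $(2)$.
Each class in $H^2_c(Z)$ comes from a finite union of the $V_i$, so $(3)$ follows by induction from the Mayer--Vietoris sequence
\[
H^2_c(V)\oplus H^2_c(V')\to H^2_c(V\cup V')\to H^3_c(V\cap V')=0.\qedhere
\]
\end{proof}

\section{Branched covers of the maximal ideal space}\label{sec cover}

In this section, we prove that every commutative integral $H^\infty$-algebra has trivial Picard group.

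\subsection{Slits}

We first attach to a point of $\M_a$ a system of slits that avoids the zeros of a given function.
Polynomial equations can be solved along the slits, and cohomology classes supported near the point can be pushed out along them.

\begin{lemma}\label{lem slits}
Let $\xi\in\M_a$ and $g\in H^\infty$ with $g(\xi)\ne0$.
There is a compact set $\Gamma\subset\M$ containing $\xi$ such that
\begin{enumerate}
\item $g$ has no zero on $\Gamma$;
\item every monic polynomial over $C(\Gamma)$ is a product of monic linear factors;
\item every open set $O\supset\Gamma$ contains an open neighbourhood $V$ of $\xi$ for which $H^2_c(V)\to H^2_c(O)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\|g\|_\infty\leqslant1$.
Pass to the upper half-plane by a M\"obius map whose pole is different from the value of the coordinate function at $\xi$.
Then $\xi$ lies in the closure of a bounded interpolating sequence $z_n=x_n+iy_n$, possibly finite, with $|g(z_n)|\geqslant\delta$ for some $\delta\in(0,1)$.
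Number it so that $y_n$ is nonincreasing.
Whenever we split the sequence into finitely many parts, we may keep a part whose closure contains $\xi$.

By the Schwarz lemma, there is $0<\eta\leqslant1/10$ such that $|g(z)|\geqslant\delta/2$ whenever $|z-z_n|\leqslant2\eta y_n$.
Let $\alpha$ be given by (P3).
A separated sequence splits into finitely many parts with arbitrarily large hyperbolic separation.
We may therefore assume that
\begin{equation}\label{equ sparse}
m<n,\quad|x_m-x_n|\leqslant2y_m\quad\Longrightarrow\quad y_m\geqslant10y_n/\eta.
\end{equation}

We choose real numbers $t_n$ inductively so that
\begin{equation}\label{equ feet}
\begin{gathered}
|t_n-x_n|\leqslant\eta y_n,\qquad
\inf_{0<y\leqslant y_n}|g(t_n+iy)|\geqslant\alpha,\\
|t_m-t_n|\geqslant\eta y_n/4\quad(m<n).
\end{gathered}
\end{equation}
Suppose that $t_m$ has been chosen for all $m<n$.
Say that such an $m$ \emph{obstructs} $n$ if $|t_m-x_n|\leqslant y_n$.
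In that case, \eqref{equ sparse} gives $y_m\geqslant10y_n/\eta$.
Two obstructing indices $m,m'$ would satisfy $|t_m-t_{m'}|\geqslant5y_n/2$ by \eqref{equ feet}, which is impossible.
Thus, in the interval $|t-x_n|\leqslant\eta y_n$, the last condition of \eqref{equ feet} excludes a set of measure at most $\eta y_n/2$.
By (P3), the second condition excludes a set of measure less than $\eta y_n$.
Hence $t_n$ exists.

Since each index is obstructed by at most one earlier index, we can colour the indices inductively with two colours so that none is obstructed by an index of its own colour.
Keep a colour class $J$ such that $\xi$ lies in the closure of $\{z_n\}_{n\in J}$.
From now on, all indices belong to $J$.

Let $\gamma_n(y)$ equal $t_n$ for $y\leqslant(1-\eta)y_n$, equal $x_n$ for $y\geqslant y_n$, and be linear in between.
This function is $1$-Lipschitz.
We have
\begin{equation}\label{equ apart}
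|\gamma_m(y)-x_n|\geqslant y_n\qquad(m<n,\ 0<y\leqslant4y_n).
\end{equation}
This is clear if $|x_m-x_n|>2y_m$.
Otherwise, $\gamma_m(y)=t_m$ by \eqref{equ sparse}, and $m$ does not obstruct $n$.
Define
\begin{gather*}
K_n=\{\gamma_n(y)+uy+iy\colon|u|\leqslant1/10,\ 0<y\leqslant2y_n\},\qquad K=\bigcup_{n}K_n,\\
\Gamma_0=\bigcup_n\{\gamma_n(y)+iy\colon0<y\leqslant y_n\},
\end{gather*}
and let $\Gamma$ be the closure of $\Gamma_0$ in $\M$.
Then $\xi\in\Gamma$ and $|g|\geqslant\min\{\alpha,\delta/2\}$ on $\Gamma$, which proves $(1)$.

The points of $K_n$ satisfy $|x-x_n|\leqslant3y_n/10$ and $y\leqslant2y_n$.
For $m<n$, the points of $K_m$ satisfy $|x-x_n|\geqslant6y_n/10$ or $y>4y_n$, by \eqref{equ apart}.
Thus, the hyperbolic distances between the tubes $K_n$ are bounded below.

The set $K$ lies within a bounded distance of the separated sequence $t_n+i2^{-j}y_n$, where $n\in J$ and $j\geqslant1$.
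We check that this sequence satisfies the Carleson condition.
Consider the sum of the heights of its points in the square over an interval $I$ of length $\ell$.
The indices with $t_n\in I$ and $y_n\leqslant\ell$ contribute $O(\ell)$, because the corresponding $z_n$ lie in the square over $3I$.
By \eqref{equ feet}, at most $1+4/\eta$ indices satisfy $t_n\in I$ and $y_n>\ell$, and each contributes at most $2\ell$.
The sequence is therefore interpolating, and \eqref{equ BUC} applies to every subset of $K$.

To prove $(2)$, take a monic polynomial of degree $N$ over $C(\Gamma)$.
Each curve of $\Gamma_0$ is an interval, so the roots can be enumerated continuously along it \cite[Section~II.5.2]{Kato}.
The roots are bounded, and the coefficients are uniformly continuous.
Given $\varepsilon>0$, on every subarc of sufficiently small hyperbolic length all roots stay in the union of the $N$ discs of radius $\varepsilon$ about the initial roots.
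A continuous root then moves by at most $2N\varepsilon$.
Nearby points of $\Gamma_0$ are joined by a short subarc, so the roots are uniformly continuous on $\Gamma_0$.
They extend to $\Gamma$ by \eqref{equ BUC}, which proves $(2)$.

To prove $(3)$, put $v=\max\{y/y_n,1/2\}$ on $K_n$.
The functions $u$ and $v$, and all bounded functions of $n$, are uniformly continuous on $K$.
Hence $(n,u,v)$ extends to a continuous map
\[
\Psi\colon\overline K\to\beta J\times[-1/10,1/10]\times[1/2,2].
\]
Let $K'=\bigcup_nK_n\cap\{y\geqslant y_n/2\}$.
The coordinates $(u,v)$ are uniformly bi-Lipschitz on the pieces of $K'$.
So the bounded uniformly continuous functions on $K'$ are exactly the pullbacks of the continuous functions on the target of $\Psi$.
By \eqref{equ BUC}, $\Psi$ maps $\overline{K'}$ homeomorphically onto the target.

For $0<\varepsilon<1/10$, let
\[
Z_0=\beta J\times(-\varepsilon,\varepsilon)\times(\tfrac12,1+\varepsilon),\qquad
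Z_1=\beta J\times(-\varepsilon,\varepsilon)\times[\tfrac12,1+\varepsilon),
\]
and put $V=\Psi^{-1}(Z_0)$ and $W=\Psi^{-1}(Z_1)$.
Then $\Psi\colon W\to Z_1$ is proper, and $\xi\in V$.
Since $v=1/2$ on $K\setminus K'$, we have $V\subset\overline{K'}$, so $\Psi\colon V\to Z_0$ is a homeomorphism.

The function $(\varepsilon-|u|)_+(1+\varepsilon-v)_+$, extended by zero outside $K$, is uniformly continuous on the half-plane.
It extends continuously to $\M$, and the extension is positive exactly on $W$.
Thus, $W$ and $V$ are open in $\M$.
Choose $h\in C(\M,[0,1])$ equal to $1$ on $\Gamma$ and to $0$ outside $O$.
Every point of $W\cap\mathbb D$ is within distance $O(\varepsilon)$ of $\Gamma_0$.
For small $\varepsilon$, uniform continuity gives $h\geqslant1/2$ on $W\cap\mathbb D$, and hence $W\subset O$.

Finally, $Z_1$ has a half-open interval as a factor, so $H^2_c(Z_1)=0$.
Every class in $H^2_c(V)$ is pulled back from $Z_0$, so its image in $H^2_c(W)$ is pulled back from $Z_1$ and vanishes.
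This proves $(3)$.
\end{proof}

\subsection{Vanishing of the Picard group}

We apply Lemma~\ref{lem slits} on the strata over which a branched cover has a constant number of sheets.

\begin{proposition}\label{prop vanishing}
Let $P_1,\ldots,P_k$ be nonconstant monic polynomials over $H^\infty$, and let
\[
\Sigma=\{(\xi,w)\in\M\times\mathbb C^k\colon P_i(\xi,w_i)=0\text{ for }1\leqslant i\leqslant k\}.
\]
Then $H^2(F,\mathbb Z)=0$ for every closed set $F\subset\Sigma$.
\end{proposition}

\begin{proof}
Let $\pi\colon\Sigma\to\M$ be the projection, and let $\nu_i(\xi)$ be the number of distinct roots of $P_i(\xi,\cdot)$.
By the Vandermonde factorization, $\nu_i(\xi)$ is the rank at $\xi$ of the Hankel matrix $(s_{a+b})_{0\leqslant a,b<\deg P_i}$, where $s_a\in H^\infty$ is the sum of the $a$th powers of the roots.
Thus, $\nu_i$ is lower semicontinuous.
Put $\nu=\sum_i\nu_i$.
The sets $\M_j=\{\nu\leqslant j\}$ form a finite filtration of $\M$ by closed sets.

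On $\Omega=\M_j\setminus\M_{j-1}$, every $\nu_i$ is locally constant.
By continuity of roots, $\widetilde\Omega=\pi^{-1}(\Omega)$ is a finite covering space of $\Omega$, so Lemma~\ref{lem top} applies to it.
By \eqref{equ exact} and induction on $j$, it suffices to prove that $H^2_c(F\cap\widetilde\Omega)=0$.
By Lemma~\ref{lem top}$(1)$, this will follow from $H^2_c(\widetilde\Omega)=0$.

The part of $\widetilde\Omega$ over $\M\setminus\M_a$ is closed and totally disconnected.
Let $x\in\widetilde\Omega$ with $\xi=\pi(x)\in\M_a$.
In view of Lemma~\ref{lem top}$(2)$ and $(3)$, it is enough to find an open neighbourhood of $x$ whose $H^2_c$ has zero image in $H^2_c(\widetilde\Omega)$.

For each $i$, choose a minor of order $\nu_i(\xi)$ of the $i$th Hankel matrix that does not vanish at $\xi$, and let $g$ be the product of these minors.
Then $\nu\geqslant j$ wherever $g\ne0$.
Let $\Gamma$ be given by Lemma~\ref{lem slits}.
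By part $(1)$ of that lemma, $\Omega\cap\Gamma=\M_j\cap\Gamma$ is compact.
By part $(2)$, $\pi$ has a continuous section $\sigma$ over this set with $\sigma(\xi)=x$.
A section of a covering over a compact set extends to a neighbourhood, so $\sigma$ extends to $\Omega\cap O'$ for some open set $O'\supset\Omega\cap\Gamma$ in $\M$.
Let
\[
O=\bigl(O'\cup(\M\setminus\M_j)\bigr)\cap\{g\ne0\}.
\]
Then $O$ is open, $\Gamma\subset O$, and $\Omega\cap O$ is closed in $O$ and contained in $O'$.
Choose $V$ as in Lemma~\ref{lem slits}$(3)$.
In the commutative square
\[
\begin{array}{ccc}
H^2_c(V)&\longrightarrow&H^2_c(O)\\
\downarrow&&\downarrow\\
H^2_c(\Omega\cap V)&\longrightarrow&H^2_c(\Omega\cap O),
\end{array}
\]
the top map is zero and the left map is onto.
Hence the bottom map is zero.
Since $\sigma$ is an open embedding of $\Omega\cap O$ into $\widetilde\Omega$, the set $\sigma(\Omega\cap V)$ is the required neighbourhood.
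\end{proof}

We now translate this into an algebraic statement.

\begin{theorem}\label{thm Pic}
If $S$ is a commutative integral $H^\infty$-algebra, then $\Pic(S)=0$.
\end{theorem}

\begin{proof}
A finitely generated projective module $L$ of rank one is the range of an idempotent matrix with trace $1$ and vanishing $2\times2$ minors.
We may replace $S$ by the subalgebra generated by the entries of this matrix.
Then $S=S_0/\mathfrak a$ for some ideal $\mathfrak a$, where
\[
S_0=H^\infty[w_1,\ldots,w_k]/(P_1(w_1),\ldots,P_k(w_k))
\]
and the $P_i$ are monic.
The regular representation identifies $S_0$ with a closed algebra of matrices over $H^\infty$.
Thus, $S_0$ is a Banach algebra, and its maximal ideal space is $\Sigma$.
By Proposition~\ref{prop vanishing} and (P4), we have $\Pic(S_0/\overline{\mathfrak a})=0$.
Since maximal ideals of $S_0$ are closed, $\overline{\mathfrak a}/\mathfrak a$ lies in the Jacobson radical of $S$.
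By Nakayama's lemma, a generator of $L/\overline{\mathfrak a}L$ lifts to a generator of $L$.
Hence $L\cong S$.
\end{proof}

\section{The Ulam--Kaplansky problem in algebras over \texorpdfstring{$H^\infty$}{H-infinity}}\label{sec algebra}

Let $e,f$ be idempotents in an integral $H^\infty$-algebra $\Lambda$.
Denote by $\Delta(e,f)$ the set of all $r\in H^\infty$ such that
\[
WY=re,\qquad YW=rf
\]
for some $Y\in f\Lambda e$ and $W\in e\Lambda f$.
This set is closed under multiplication by $H^\infty$.
The first lemma produces elements of it from an equivalence modulo an ideal.

\begin{lemma}\label{lem CH}
Let $\mathfrak a$ be an ideal of $H^\infty$, and suppose that $\mathfrak a$ is principal or that $\Lambda$ is finite.
Let $Y\in f\Lambda e$ and $W\in e\Lambda f$ satisfy $e-WY,f-YW\in\mathfrak a\Lambda$.
Then $W'Y=re$ and $YW'=rf$ for some $r\in1+\mathfrak a$ and $W'\in e\Lambda f$.
\end{lemma}

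\begin{proof}
Every element of $\mathfrak a\Lambda$ is a root of a monic polynomial whose lower coefficients belong to $\mathfrak a$.
This follows by rescaling an integral equation in the first case, and from the Cayley--Hamilton theorem in the second.
Let $P$ be such a polynomial annihilating both $x=e-WY$ and $x'=f-YW$.
Put $r=P(1)$, write $r-P(t)=Q(t)(1-t)$, and let $W'=Q(x)W$.
Then $W'Y=Q(x)(1-x)e=re$.
Since $Yx=x'Y$, we also have $YW'=Q(x')(1-x')f=rf$.
\end{proof}

The next lemma patches partial equivalences two at a time.
Each step takes place in a commutative subalgebra, where Theorem~\ref{thm Pic} is available.

\begin{lemma}\label{lem patch}
If $r_1,\ldots,r_k\in\Delta(e,f)$ and $r_1+\cdots+r_k=1$ in $\Lambda$, then $e\approx f$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial.
Let $k=2$, and let $Y_i,W_i$ correspond to $r_i$.
The elements $u=W_1Y_2$ and $v=W_2Y_1$ satisfy $uv=vu=r_1r_2e$.
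They therefore generate a commutative integral $H^\infty$-algebra $S\subset e\Lambda e$ with unit $e$.
Let $\mathbf Y$ be the row with entries $Y_1,Y_2$, and let $\mathbf W$ be the column with entries $W_1,W_2$.
Then
\[
\mathbf Y\mathbf W=f,\qquad
E:=\mathbf W\mathbf Y=\begin{pmatrix}r_1e&u\\v&r_2e\end{pmatrix}\in\mathbb M_2(S).
\]
The idempotent $E$ has trace $e$ and determinant zero.
By Theorem~\ref{thm Pic}, its range is free of rank one.
Hence there are a column $\mathbf a$ and a row $\mathbf b$ over $S$ with $\mathbf a\mathbf b=E$ and $\mathbf b\mathbf a=e$.
The elements $Y=\mathbf Y\mathbf a$ and $W=\mathbf b\mathbf W$ satisfy $WY=e$ and $YW=f$.

Let $k>2$.
By induction, $e\approx f$ in $\Lambda/r_k\Lambda$.
Lemma~\ref{lem CH} gives $h\in H^\infty$ with $1-hr_k\in\Delta(e,f)$.
Since $hr_k\in\Delta(e,f)$, the case $k=2$ applies.
\end{proof}

In particular, $e\approx f$ whenever the functions in $\Delta(e,f)$ have no common zero in $\M$.
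This gives both parts of the following theorem.

\begin{theorem}\label{thm algebra}
Let $\cE$ be an $H^\infty$-algebra, not necessarily commutative, that is finitely generated as a module.
\begin{enumerate}
\item Two idempotents of $\cE$ are equivalent if and only if they are equivalent in $\cE/\mathfrak m_\xi\cE$ for every $\xi\in\M$.
\item $\cE$ has Bass stable rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$ If $e\approx f$ in $\cE(\xi)$, Lemma~\ref{lem CH} gives $r\in\Delta(e,f)$ with $r(\xi)=1$.
If this holds for every $\xi$, then $e\approx f$ by Lemma~\ref{lem patch}.
The converse is clear.

$(2)$ Suppose that $a\cE+b\cE=\cE$.
Put $v_1=1$ and $v_2=a$, and define
\[
\Lambda=\{(Y,h)\in\mathbb M_2(\cE)\times\mathbb M_2(H^\infty)\colon v_iY_{ij}-h_{ij}v_j\in b\cE\text{ for all }i,j\}.
\]
Since $b\cE$ is a right ideal, $\Lambda$ is a subalgebra of a finite algebra, and hence is integral.
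It contains the idempotents $e_i=(E_{ii},E_{ii})$, where the $E_{ij}$ are the matrix units.

Fix $\xi\in\M$.
As $\cE(\xi)$ has stable rank one, some $c\in a+b\cE$ is invertible in $\cE(\xi)$.
By Lemma~\ref{lem CH}, there are $c'\in\cE$ and $r\in H^\infty$ with $cc'=c'c=r$ and $r(\xi)=1$.
We have $c-a\in b\cE$ and $ac'-r=(a-c)c'\in b\cE$.
Therefore,
\[
(cE_{12},E_{12})\in e_1\Lambda e_2,\qquad(c'E_{21},rE_{21})\in e_2\Lambda e_1.
\]
Their products are $re_1$ and $re_2$, so $r\in\Delta(e_2,e_1)$.
Since $\xi$ was arbitrary, $e_2\approx e_1$ in $\Lambda$.
This means that $(uE_{12},hE_{12})\in\Lambda$ for some invertible $u\in\cE$ and invertible $h\in H^\infty$.
Then $h^{-1}u$ is an invertible element of $a+b\cE$.
\end{proof}

We note two direct applications.

\begin{corollary}\label{cor sheets}
\begin{enumerate}
\item If a Riemann surface $\mathcal R$ admits a proper holomorphic map onto $\mathbb D$, then $H^\infty(\mathcal R)$ has stable rank one and trivial Picard group.
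\item If $F,G\in\mathbb M_N(H^\infty)$ and $F^{(n)}$ is similar to $G^{(n)}$ in $\mathbb M_{nN}(H^\infty)$, then $F$ is similar to $G$ in $\mathbb M_N(H^\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)$ Taking symmetric functions over the fibres shows that $H^\infty(\mathcal R)$ is integral over $H^\infty$.
It is therefore a directed union of finite algebras, and Theorems~\ref{thm algebra} and~\ref{thm Pic} apply.

$(2)$ The commutant $\cE$ of $F\oplus G$ in $\mathbb M_{2N}(H^\infty)$ is a weak$^*$-closed submodule, so it is finite by the Beurling--Lax--Halmos theorem.
Its idempotents $e=I\oplus0$ and $f=0\oplus I$ satisfy $e^{(n)}\approx f^{(n)}$.
Comparing ranks gives $e\approx f$ in every fibre, and hence in $\cE$.
\end{proof}

\section{Similarity of contractions with finite defects}\label{sec similarity}

In this section, we attach a finite $H^\infty$-algebra to a contraction with finite defects and use it to prove Theorem~\ref{thm similarity}.

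\subsection{The lifted commutant}

Let $T$ be a contraction on $\cH$ with finite defects.
Its minimal unitary dilation $U$ acts on a space
\[
\cK=\cD_-\oplus\cH\oplus\cD_+,
\]
where $U|\cD_+$ and $U^*|\cD_-$ are unilateral shifts of finite multiplicity \cite[Chapter~II]{SNF}.
We allow $U$ to be enlarged by finitely many \emph{trivial summands}.
Such a summand is the bilateral shift on $L^2=L^2(\mathbb T)$, with $H^2$ added to $\cD_+$ and $L^2\ominus H^2$ added to $\cD_-$.

Let $\cN=\{U\}'$, and let $p,q\in\cN$ be the projections onto the reducing subspaces generated by $\cD_+$ and $\cD_-$, respectively.
On these subspaces $U$ is a bilateral shift of finite multiplicity, so $p$ and $q$ are finite projections.
The \emph{unitary asymptote}, or dual residual part, of $T$ is $R_T=U|\ker p$.
It is unaffected by trivial summands, and it respects direct sums.
Define
\begin{align*}
\cC&=\{Y\in\cN\colon Y\cD_+\subset\cD_+,\ Y^*\cD_-\subset\cD_-\},\\
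\cJ&=\{Y\in\cN\colon Y\cD_+=0,\ Y^*\cD_-=0\}=(1-q)\cN(1-p).
\end{align*}
Then $\cJ$ is a two-sided ideal of the algebra $\cC$, and we put $\cE=\cC/\cJ$.
The second condition defining $\cC$ says that $Y$ leaves $\cH\oplus\cD_+$ invariant.
Elements of $\cC$ leave $\ran p$ and $\ker q$ invariant, so orthogonal projections in $\cC$ commute with $p$ and $q$.

Compression to $\cH$ is a homomorphism $\Phi\colon\cC\to\{T\}'$.
Every element of $\{T\}'$ has a preimage of the same norm.
Indeed, one lifts it to the minimal isometric dilation by the commutant lifting theorem \cite[Theorem~II.2.3]{SNF}, extends the lifting to the minimal unitary dilation, and uses zero on the trivial summands.
The subspaces $U^{-k}(\cH\oplus\cD_+)$, $k\geqslant0$, have dense union.
Hence
\begin{equation}\label{equ kernel}
\Phi(Y)=0\quad\Longrightarrow\quad Y(\cH\oplus\cD_+)\subset\cD_+\quad\text{and}\quad Y=pY.
\end{equation}
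Consequently, $Y\mapsto(1-p)Y(1-p)$ induces a homomorphism
\begin{equation}\label{equ asymptote}
\{T\}'\to\{R_T\}'.
\end{equation}

For $h\in H^\infty$, let $h(U)$ be given by the functional calculus on the absolutely continuous part of $U$, and by zero on the singular part.
The projection onto the singular part is orthogonal to $p$ and $q$, so it belongs to $\cJ$.
Thus, $h\mapsto h(U)+\cJ$ makes $\cE$ an $H^\infty$-algebra.
We first show that it is finite.

\begin{lemma}\label{lem free}
The $H^\infty$-module $\cE$ has a finite basis.
The coordinates of $Y+\cJ$ in this basis have norms bounded by a constant multiple of $\|Y\|$.
\end{lemma}

\begin{proof}
Let $r=p\vee q$.
Since $1-r\in\cJ$, we have $r\in\cC$ and $Y-rYr\in\cJ$ for all $Y\in\cC$.
On $\ran r$, the operator $U$ is absolutely continuous and has bounded multiplicity.
We may therefore regard $\ran r$ as a reducing subspace for multiplication by $\zeta$ on $L^2(\mathbb T,\mathbb C^N)$.
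Then $\cC_0=r\cC r$ is contained in $L^\infty(\mathbb T,\mathbb M_N)$.
Let $\cL$ be its closure in $L^2(\mathbb T,\mathbb M_N)$, where $\mathbb M_N$ carries the Hilbert--Schmidt inner product.
Clearly, $\zeta\cL\subset\cL$.

The spaces $\cD_\pm$ are spanned by wandering vectors for $U$.
Such vectors have constant pointwise norm, so the conditions defining $\cC$ are preserved under $L^2$-limits.
Thus, every bounded element of $\cL$ belongs to $\cC_0$.

Let $\{Y_i\}$ be an orthonormal basis of $\cL\ominus\zeta\cL$, and let $\cL_\infty=\bigcap_{k\geqslant0}\zeta^k\cL$.
The Wold decomposition gives
\[
\cL=\cL_\infty\oplus\bigoplus_iH^2Y_i.
\]
Computing Fourier coefficients shows that, almost everywhere, the matrices $Y_i(\zeta)$ are orthonormal and are orthogonal to the value of any given element of $\cL_\infty$.
Hence there are at most $N^2$ of them, and they belong to $\cC_0$.
Each $Y\in\cC_0$ is uniquely of the form $Y_\infty+\sum_ih_iY_i$ with $Y_\infty\in\cL_\infty$ and $h_i\in H^2$.
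Here $h_i(\zeta)=\langle Y(\zeta),Y_i(\zeta)\rangle$, so $\|h_i\|_\infty\leqslant\sqrt N\|Y\|$ and $Y_\infty\in\cC_0$.

It remains to check that $\cC_0\cap\cL_\infty=\cC_0\cap\cJ$.
An element $Y\in\cC_0$ lies in $\cL_\infty$ exactly when $U^{-k}Y\in\cC$ for all $k\geqslant0$.
This says that $Y\cD_+\subset\bigcap_kU^k\cD_+=0$ and $Y^*\cD_-\subset\bigcap_kU^{-k}\cD_-=0$.
\end{proof}

We next lift equivalences from $\cE$ to $\cC$.
The only obstruction is the multiplicity of the unitary asymptote.

\begin{lemma}\label{lem lift}
Let $e,f\in\cC$ be orthogonal projections with $e(1-p)\approx f(1-p)$ in $\cN$.
Suppose that $Y\in f\cC e$ and $W\in e\cC f$ satisfy $WY-e,YW-f\in\cJ$.
Then there are $Y_1\in Y+f\cJ e$ and $W_1\in W+e\cJ f$ with $W_1Y_1=e$ and $Y_1W_1=f$.
\end{lemma}

\begin{proof}
Since $\cJ p=0$, the operator $Y$ maps $\ran ep$ bijectively onto $\ran fp$.
Put
\[
e'=e(1-p),\qquad f'=f(1-p),\qquad a=f'Y=f'Ye',\qquad b=f'(1-q).
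\]
With $j=YW-f=(1-q)j$, we have $f'=aWf'-bjf'$.
Hence $aa^*+bb^*\geqslant2\delta f'$ for some $0<\delta<1$.
Let $s\leqslant f'$ be the spectral projection of $bb^*=f'-f'qf'$ for $[0,\delta]$, taken in $f'\cN f'$.
Then
\[
sqs\geqslant(1-\delta)s,\qquad saa^*s\geqslant\delta s.
\]
The first inequality gives $s\precsim q$, so $s$ is finite.
By the second, $sa$ maps $\ran s'$ bijectively onto $\ran s$, where $s'\leqslant e'$ is the projection onto $(\ker sa)^\perp$.
In particular, $s'\approx s$.

Equivalent finite projections have equivalent complements \cite[Section~V.1]{Takesaki}.
Since $e'\approx f'$, there is thus a partial isometry $v\in\cN$ from $e'-s'$ onto $f'-s$.
Let $c$ be the inverse of $bb^*(f'-s)$ in $(f'-s)\cN(f'-s)$, and define
\[
Y_1=Y+b^*c(v-a).
\]
Then $Y_1-Y\in f\cJ e$, and
\[
f'Y_1=a+(f'-s)(v-a)=sa+v
\]
maps $\ran e'$ bijectively onto $\ran f'$.
Moreover, $Y_1p=Yp$.
Thus, $Y_1\colon\ran e\to\ran f$ is block triangular with invertible diagonal blocks.
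Let $W_1\in e\cN f$ be its inverse.
The identities
\[
W-W_1=(WY_1-e)W_1=W_1(Y_1W-f)
\]
show that $W-W_1\in(1-q)\cN\cap\cN(1-p)=\cJ$.
\end{proof}

\subsection{The similarity criterion}

Let $A$ and $B$ be contractions with finite defects, and let $T=A\oplus B$.
By adding trivial summands, choose dilation spaces $\cK_A$ and $\cK_B$ for which the shifts on the two spaces $\cD_+$ have the same multiplicity $d$.
For $T$, use the dilation on
\[
\cK=\cK_A\oplus\cK_B\oplus L^2,
\]
with one further trivial summand.
Let $e_A,e_B,e_0\in\cC$ be the projections onto the three summands.
Then $P_A=\Phi(e_A)$ and $P_B=\Phi(e_B)$ are the projections onto the spaces of $A$ and $B$.
For $\xi\in\M$, let $\cQ(\xi)$ be the quotient of the finite-dimensional algebra $\cE(\xi)$ by the ideal generated by $e_0$.

Let $l_1,\ldots,l_{2d+1}$ be an orthonormal basis of $\cD_+\ominus U\cD_+$.
Let $V_i\in\cN$ be the partial isometry with initial projection $e_0$ that sends $\zeta^k$ to $U^kl_i$ for $k\in\mathbb Z$.
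Then $\sum_iV_iV_i^*=p$.
If $\Phi(Y)=0$, then by \eqref{equ kernel} both $V_i$ and $V_i^*Y$ map $\cH\oplus\cD_+$ into $\cD_+$.
It follows that
\begin{equation}\label{equ factor}
Y=\sum_{i=1}^{2d+1}V_ie_0G_i,\qquad V_i\in\cC,\quad G_i=V_i^*Y\in\cC,\quad\|G_i\|\leqslant\|Y\|.
\end{equation}
Therefore, the quotient map $\cC\to\cQ(\xi)$ induces a homomorphism
\begin{equation}\label{equ fibre}
\{T\}'\to\cQ(\xi),\qquad P_A\mapsto e_A,\quad P_B\mapsto e_B.
\end{equation}
Together with \eqref{equ asymptote}, these homomorphisms detect similarity.

\begin{proposition}\label{prop criterion}
We have $A\sim B$ if and only if $R_A$ is unitarily equivalent to $R_B$ and $e_A\approx e_B$ in $\cQ(\xi)$ for every $\xi\in\M$.
\end{proposition}

\begin{proof}
The relation $A\sim B$ means that $P_A\approx P_B$ in $\{T\}'$.
Likewise, unitary equivalence of $R_A$ and $R_B$ means that $e_A(1-p)\approx e_B(1-p)$ in $\cN$.
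Necessity therefore follows from \eqref{equ asymptote} and \eqref{equ fibre}.

For the converse, fix $\xi\in\M$.
Restriction to $\cD_+$ defines a homomorphism of $H^\infty$-algebras $\cE\to\mathbb M_{2d+1}(H^\infty)$.
It induces a representation $\tau$ of $\cE(\xi)$ in which $e_A,e_B,e_0$ have ranks $d,d,1$.
Since $e_0\cC e_0=H^\infty e_0$, the corner $e_0\cE(\xi)e_0$ is one dimensional.
Thus, in the quotient of $\cE(\xi)$ by its radical, $e_0$ has rank one in one simple summand and vanishes in the others.
The other summands are quotients of $\cQ(\xi)$, so $e_A$ and $e_B$ have equal ranks there.
After interchanging $A$ and $B$ if necessary, we obtain $e_A\approx e_B\oplus e_0^{(k)}$ over $\cE(\xi)$ for some $k\geqslant0$.
Applying $\tau$ gives $k=0$.

Hence $e_A\approx e_B$ in every fibre of $\cE$.
By Lemma~\ref{lem free} and Theorem~\ref{thm algebra}, they are equivalent in $\cE$.
By Lemma~\ref{lem lift}, they are equivalent in $\cC$.
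Applying $\Phi$ gives $A\sim B$.
\end{proof}

The corona theorem now allows us to replace the points of $\M$ by uniform bounds on the disc.

\begin{theorem}\label{thm similarity}
Two contractions $A$ and $B$ with finite defects are similar if and only if they are uniformly locally similar and $R_A$ is unitarily equivalent to $R_B$.
\end{theorem}

\begin{proof}
Similar operators satisfy \eqref{equ local} with $Z_A=0$ and $Z_B=0$.
By Proposition~\ref{prop criterion}, it remains to show that uniform local similarity implies $e_A\approx e_B$ in every $\cQ(\xi)$.

For $\lambda\in\mathbb D$, regard the four operators in \eqref{equ local} as elements of $\{T\}'$.
Lift them to elements $\widetilde X\in e_B\cC e_A$, $\widetilde Y\in e_A\cC e_B$, and $\widetilde Z_A,\widetilde Z_B\in\cC$ of norm at most $c$.
The unitary $U_\lambda=(U-\lambda)(1-\bar\lambda U)^{-1}$ belongs to $\cC$, satisfies $\Phi(U_\lambda)=b_\lambda(T)$, and vanishes in $\cE(\lambda)$.
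Apply \eqref{equ factor} to $\widetilde Y\widetilde X-e_A-U_\lambda\widetilde Z_A$ and to $\widetilde X\widetilde Y-e_B-U_\lambda\widetilde Z_B$.
In $\cE(\lambda)$, we obtain
\begin{equation}\label{equ system}
\begin{aligned}
\widetilde X&=e_B\widetilde Xe_A,&\qquad\widetilde Y\widetilde X&=e_A+\textstyle\sum_iV_ie_0G_i,\\
\widetilde Y&=e_A\widetilde Ye_B,&\qquad\widetilde X\widetilde Y&=e_B+\textstyle\sum_iV_ie_0G_i',
\end{aligned}
\end{equation}
where $G_i,G_i'\in\cC$ have norms at most $c^2+c+1$.

The basis in Lemma~\ref{lem free} identifies all the fibres $\cE(\xi)$ with a single space $\mathbb C^k$.
The structure constants and the coordinates of $e_A,e_B,e_0,V_i$ belong to $H^\infty$.
Thus, \eqref{equ system} is a finite system of polynomial equations in the coordinates of $\widetilde X,\widetilde Y,G_i,G_i'$, with coefficients continuous on $\M$.
By Lemma~\ref{lem free}, it has a solution in a fixed compact set at every point of $\mathbb D$.
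Since $\mathbb D$ is dense, it has a solution at every $\xi\in\M$.
This gives $e_A\approx e_B$ in $\cQ(\xi)$.
\end{proof}

\section{The Ulam--Kaplansky problem for contractions}\label{sec tests}

For the third test problem, we need the stable rank of the commutant.

\begin{proposition}\label{prop sr}
If $T$ is a contraction with finite defects and has no nonzero unitary direct summand of the form $V^{(\infty)}$, then $\{T\}'$ has stable rank one.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec similarity}.
The range of $1-p\vee q$ is contained in $\cH$ and reduces $T$ to a unitary operator.
By the hypothesis and multiplicity theory, $1-p\vee q$ is a finite projection.
So is $p\vee q$, and hence $\cN$ is finite.
It suffices to show that $\cC$ has stable rank one.

Let $a\cC+b\cC=\cC$.
By Lemma~\ref{lem free} and Theorem~\ref{thm algebra}, there is $y\in\cC$ such that $a+by$ is invertible modulo $\cJ$.
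By Lemma~\ref{lem lift} with $e=f=1$, we can write $a+by=a_1u$, where $u$ is invertible in $\cC$ and $a_1=1+j$ with $j\in\cJ$.
Choose $x,y_1\in\cC$ with $a_1x+by_1=1$.
Then
\[
a_1(1-xj)-by_1j=1.
\]
Put $p'=1-p$.
Since $a_1p=p$, compressing this identity shows that $p'a_1p'$ and $p'by_1jp'$ generate $p'\cN p'$ as a right ideal.
This finite von Neumann algebra has stable rank one.
Hence there is $w\in p'\cN p'$ such that $a_2=a_1+by_1jw$ has an invertible compression to $\ran p'$.

We have $jw\in\cJ$, so $a_2\in1+\cJ$ and $a_2p=p$.
Thus, $a_2$ is block triangular and invertible in $\cN$.
Moreover, $a_2^{-1}-1=(1-a_2)a_2^{-1}=a_2^{-1}(1-a_2)$ belongs to $\cJ$.
Therefore, $a+b(y+y_1jwu)=a_2u$ is invertible in $\cC$.
\end{proof}

We can now answer all three test problems.

\begin{theorem}\label{thm tests}
Let $A$ be a contraction with finite defects, and let $B,C,D$ denote arbitrary bounded operators.
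\begin{enumerate}
\item If $A\sim B\oplus C$ and $B\sim A\oplus D$, then $A\sim B$.
\item If $A^{(n)}\sim B^{(n)}$ for some integer $n\geqslant1$, then $A\sim B$.
\item The implication $B\oplus A\sim C\oplus A\Rightarrow B\sim C$ holds for all $B,C$ if and only if $A$ has no nonzero unitary direct summand of the form $V^{(\infty)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $(1)$ and $(2)$, the operator $B$ is Fredholm because $A$ is, and $B$ is similar to the restriction of a finite ampliation of $A$ to an invariant subspace.
We may thus assume that $B$ is a contraction and that $I-B^*B$ has finite rank.
Since $(I-BB^*)B=B(I-B^*B)$ and $\ran B$ has finite codimension, $B$ has finite defects.

In $(1)$, we have $P_A\precsim P_B\precsim P_A$ in $\{A\oplus B\}'$.
In $(2)$, we have $P_A^{(n)}\approx P_B^{(n)}$ over this algebra.
These relations are preserved by the homomorphisms \eqref{equ asymptote} and \eqref{equ fibre}.
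In either case, comparing ranks gives $e_A\approx e_B$ in every $\cQ(\xi)$, and comparing spectral multiplicities shows that $R_A$ and $R_B$ are unitarily equivalent.
Proposition~\ref{prop criterion} gives $A\sim B$.

For $(3)$, suppose first that $A$ has a nonzero unitary summand $V^{(\infty)}$.
We may take $V$ to have multiplicity one.
Then $V\oplus A\sim V^{(2)}\oplus A$, whereas $V\nsim V^{(2)}$.

If there is no such summand, we use the argument of Evans \cite{Evans}.
Let $X=(X_{ij})$ be invertible with $X(B\oplus A)=(C\oplus A)X$, and let $Y=X^{-1}$.
Then $X_{22}Y_{22}+X_{21}Y_{12}=I$ in $\{A\}'$.
By Proposition~\ref{prop sr}, $X_{22}+X_{21}Y_{12}W$ is invertible for some $W\in\{A\}'$.
After multiplying $X$ on the right by $\left(\begin{smallmatrix}I&Y_{12}W\\0&I\end{smallmatrix}\right)$, we may assume that $X_{22}$ is invertible.
The Schur complement $X_{11}-X_{12}X_{22}^{-1}X_{21}$ is then an invertible intertwiner of $B$ and $C$.
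\end{proof}

For square matrices $A,B$, let $s(A,B)$ be the infimum of $\|X\|\|X^{-1}\|$ over all invertible intertwiners, as in \cite{JMSZ}.
The matrices constructed there show that the finite rank hypothesis is sharp.

\begin{proposition}\label{prop sharp}
Let $\varepsilon_1\geqslant\varepsilon_2\geqslant\cdots$ be positive numbers.
There are contractions $A,B$ with $A^{(2)}\sim B^{(2)}$ and $A\nsim B$ such that, for each $T\in\{A,A^*,B,B^*\}$ and every $k$, the $k$th singular value of $I-T^*T$ is at most $\varepsilon_k$.
\end{proposition}

\begin{proof}
By \cite[Proposition~3.9]{JMSZ} and rescaling, there are contractions $A_j,B_j\in\mathbb M_{n_j}$ with $s(A_j^{(2)},B_j^{(2)})\leqslant2$ and $s(A_j,B_j)>j$.
Choose $0<\delta_j<1/3$ with $\delta_{j+1}<\delta_j/3$ and $6\delta_j\leqslant\varepsilon_{n_1+\cdots+n_j}$.
Define
\[
A=\bigoplus_j\bigl((1-2\delta_j)I+\delta_jA_j\bigr),\qquad
B=\bigoplus_j\bigl((1-2\delta_j)I+\delta_jB_j\bigr).
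\]
The $j$th blocks are contractions within $3\delta_j$ of $I$.
So the $j$th block of $I-T^*T$ has norm at most $6\delta_j$, which gives the bound on singular values.
A direct sum of normalized intertwiners gives $A^{(2)}\sim B^{(2)}$.
Blocks with different indices have disjoint spectra, so a similarity between $A$ and $B$ would be block diagonal.
This is impossible because $s(A_j,B_j)\to\infty$.
\end{proof}

Finally, Theorem~\ref{thm tests} gives a bound for matrices that does not depend on their size.

\begin{corollary}\label{cor matrices}
For all $d,t\geqslant1$, there is $C(d,t)<\infty$ such that
\[
\|A\|\leqslant1,\quad\rank(I-A^*A)\leqslant d,\quad s(A^{(2)},B^{(2)})\leqslant t
\quad\Longrightarrow\quad s(A,B)\leqslant C(d,t)
\]
for square matrices $A,B$ of any size.
\end{corollary}

\begin{proof}
Suppose that pairs $A_j,B_j$ satisfy the hypotheses and $s(A_j,B_j)\to\infty$.
Replacing $B_j$ by a restriction of $A_j^{(2)}$, and $t$ by $t^2$, we may assume that $B_j$ is a contraction.
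The unimodular eigenvalues of $A_j$ and $B_j$ correspond to unitarily equivalent orthogonal summands, which we remove.
The spectra then lie in $\mathbb D$.

For $0<\rho_j<1$, put $A_j'=b_{-\rho_j}(A_j)$ and $B_j'=b_{-\rho_j}(B_j)$.
These contractions have the same intertwiners and the same defect ranks as $A_j$ and $B_j$.
Write $I-A_j'^*A_j'=C_j^*C_j$, where $C_j$ takes values in $\mathbb C^d$.
The map
\[
O_jx=\sum_{k\geqslant0}z^kC_j(A_j')^kx
\]
is an isometry into $H^2(\mathbb C^d)$ that intertwines $A_j'$ with the backward shift.
For fixed $j$, as $\rho_j\to1$ we have $A_j'\to I$ and $C_j\to0$, so $O_j\to0$ weakly.
We can therefore choose the $\rho_j$ inductively so that the spectra of the $A_j'$ are disjoint and $\|O_i^*O_j\|\leqslant4^{-i-j}$ for $i\ne j$.

The row operator $(O_1,O_2,\ldots)$ is then bounded and bounded below.
Hence $A'=\bigoplus_jA_j'$ is similar to a restriction of the backward shift on $H^2(\mathbb C^d)$.
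Such a restriction has finite defects, by the Beurling--Lax theorem.
The operator $B'=\bigoplus_jB_j'$ satisfies $(A')^{(2)}\sim(B')^{(2)}$, so $A'\sim B'$ by Theorem~\ref{thm tests}.
Since the spectra of different blocks are disjoint, the similarity is block diagonal.
This contradicts $s(A_j,B_j)\to\infty$.
\end{proof}

\end{document}
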